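\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{{\varepsilon}}
\def\K{{\cal K}}
\def\reals{{\mathbb R}}

\begin{document}

\title{A Simple Proof of an Improved Bound for Geometric Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $n$ pairwise disjoint convex sets in $\reals^d$, for any fixed $d\ge 3$, have $O(n^{2d-3})$ geometric permutations. This reproves the $O(n^{2d-3}\log n)$ bound of Rubin, Kaplan and Sharir, and removes its logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a family $\K=\{K_1,\ldots,K_n\}$ of pairwise disjoint convex sets in $\reals^d$. An oriented line that meets every member of $\K$ is called a \emph{transversal}, and the order in which it visits the members is a \emph{geometric permutation} of $\K$. We write $g_d(n)$ for the largest number of geometric permutations that such a family can have. The dimension $d$ is fixed throughout, and implied constants may depend on it.

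\medskip
\noindent{\bf Previous work.}
The problem of estimating $g_d(n)$ goes back to Katchalski, Lewis and Zaks~\cite{KLZ}. In the plane it was settled in 1990 by Edelsbrunner and Sharir~\cite{ES}: the maximum is $2n-2$ for $n\ge4$, if an order is identified with its reverse. For $d\ge3$, Wenger~\cite{Wen} proved in the same year that $g_d(n)=O(n^{2d-2})$, and a 1992 construction of Katchalski, Lewis and Liu~\cite{KLL} gives $g_d(n)=\Omega(n^{d-1})$. The latter is the true order of magnitude for balls~\cite{SMS}, for fat sets~\cite{KV}, and for transversals through a common point~\cite{ArSm}.

In 2010, Rubin, Kaplan and Sharir~\cite{RKS} lowered the general upper bound to $O(n^{2d-3}\log n)$. To our knowledge this has remained the best bound (see, e.g., \cite{GHN}), and theirs the only proof. Like Wenger, they separate each pair of sets by a hyperplane and study the arrangement that these hyperplanes induce on the sphere of directions. They first count the vertices all of whose surrounding cells contain directions of transversals. They then pass from vertices to full-dimensional cells, one dimension at a time, by charging schemes in the style of Tagansky~\cite{Tag}. Weighted versions of these schemes, and a study of their exceptional configurations, are needed to lose only one logarithm. They ask whether this last logarithm can be avoided.

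\medskip
\noindent{\bf Our results.}
We prove that $g_d(n)=O(n^{2d-3})$ for every $d\ge 3$. The proof is a dimension count. It is the same in all dimensions, and needs neither the face structure of an arrangement nor charging schemes and their recurrences.

We describe the idea in $\reals^3$. Let $s_{ij}=\pm1$ record whether a transversal visits $K_i$ before or after $K_j$. After discarding at most half of the geometric permutations, every real function on the remaining ones is a polynomial of degree at most two in the $s_{ij}$. So it suffices to span these polynomials by $O(n^3)$ monomials, and the only difficulty lies in the products $s_{ij}s_{pq}$ with four distinct indices. The plane separating $K_i$ from $K_j$ and the plane separating $K_p$ from $K_q$ cut space into four wedges. If a fifth set $K_a$ misses the wedge on the side of $K_j$ and of $K_q$, then
\[
(s_{ij}-s_{aj})(s_{pq}-s_{aq})=0 .
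\]
This identity lets us trade an index of $s_{ij}s_{pq}$ for $a$. We rank the indices at random and trade them for indices of lower rank. A planar argument shows that, given the three indices of highest rank, we need to keep only $O(1)$ choices of the fourth on average.

Several ingredients are borrowed. The separating hyperplanes are Wenger's~\cite{Wen}. From~\cite{RKS} we take the reduction to compact sets, the distinction between regular and degenerate configurations, the use of the fact that a convex set meeting all the wedges around a flat meets the flat, and the passage to planar cross-sections. Lemma~\ref{lem:degree} is essentially due to Varchenko and Gelfand~\cite{VG}, and its proof follows Smolensky's proof of the Sauer--Shelah lemma~\cite{Smo}. The idea of attacking geometric permutations with Sauer-type bounds was raised by Cheong, Goaoc and Nicaud~\cite{CGN}. Lemma~\ref{lem:planar} is a relative of the planar bound of~\cite{ES}, obtained by the usual Davenport--Schinzel argument~\cite{SA}, and Lemma~\ref{lem:count} is an instance of backwards analysis~\cite{Sei}. What is new is the exchange identity and its use to shrink a spanning set. All the lemmas are proved in full.

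Section~\ref{sec:prelim} turns the problem into one about monomials, and Section~\ref{sec:main} proves the bound.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf The setup.}
Let $d\ge3$, and assume that $\K$ has a transversal. Pick one oriented transversal for each geometric permutation. Choose coordinates so that none of these finitely many lines is orthogonal to the $x_d$-axis, and so that $x_d$ increases along at least half of them. Let $L$ be the set of picked lines along which $x_d$ increases. It suffices to bound $|L|$. Each $\ell\in L$ has a direction vector $u_\ell$ in the hyperplane $U=\{u\in\reals^d\mid u_d=1\}$.

For each $i$, choose one point of $K_i$ on each line of $L$, and replace $K_i$ by the convex hull of these points. The sets become compact and stay disjoint, and each line of $L$ visits them in the same order as before. For all $i\ne j$ we can now fix affine functions $f_{ij}=-f_{ji}$ on $\reals^d$ with
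\[
f_{ij}<0 \ \text{ on } K_i,\qquad f_{ij}>0\ \text{ on } K_j .
\]
By compactness these inequalities survive small perturbations. We may therefore assume that any $d-1$ of the gradients $\nabla f_{ij}$, $i<j$, are linearly independent.

\medskip
\noindent{\bf Monomials.}
The space $\reals^L$ of real functions on $L$ has dimension $|L|$, so our goal is to find a small spanning set for it. For $i\neq j$, define $s_{ij}\in\reals^L$ by $s_{ij}(\ell)=1$ if $\ell$ visits $K_i$ before $K_j$, and $s_{ij}(\ell)=-1$ otherwise. Then $s_{ji}=-s_{ij}$, and $s_{ij}(\ell)$ is the sign of $\langle\nabla f_{ij},u_\ell\rangle$.

A \emph{monomial} is a product of functions $s_{ij}$ over a set of distinct unordered pairs $\{i,j\}$, and its \emph{degree} is the number of pairs. The set of pairs determines the product up to sign. Since only linear spans matter, we identify a monomial with its set of pairs. A monomial of degree at most $d-1$ is \emph{regular} if it involves $2d-2$ distinct indices, that is, if it consists of $d-1$ disjoint pairs, and is \emph{degenerate} otherwise. A degenerate monomial involves at most $2d-3$ indices, so there are $O(n^{2d-3})$ of them.

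\begin{lemma}\label{lem:orthant}
If the origin is not an interior point of a convex set $C\subseteq\reals^r$, then $C$ misses one of the $2^r$ open orthants.
\end{lemma}
\begin{proof}
There is a vector $w\ne0$ with $\langle w,y\rangle\le0$ for all $y\in C$. Choose signs $\eps_t=\pm1$ with $\eps_tw_t\ge0$. Then $\langle w,y\rangle>0$ on the open orthant with signs $\eps_1,\ldots,\eps_r$.
\end{proof}

\begin{lemma}\label{lem:degree}
The regular and the degenerate monomials together span $\reals^L$.
\end{lemma}
\begin{proof}
The lines of $L$ induce distinct orders, so $\prod_{i<j}\frac12\left(1+s_{ij}(\ell)s_{ij}\right)$ is the indicator function of $\ell$. Hence the monomials span $\reals^L$.

Consider $d$ distinct pairs $\{i_t,j_t\}$. The image of $U$ under the linear map $u\mapsto(\langle\nabla f_{i_tj_t},u\rangle)_{t=1}^d$ is a flat of dimension at most $d-1$ in $\reals^d$. By Lemma~\ref{lem:orthant} it misses an open orthant, say the one with signs $\eps_1,\ldots,\eps_d$. Thus no $\ell\in L$ has $s_{i_tj_t}(\ell)=\eps_t$ for all $t$, and so $\prod_{t=1}^d(s_{i_tj_t}+\eps_t)=0$. Expanding this product expresses $\prod_{t=1}^d s_{i_tj_t}$ through products of fewer of its factors. Repeating this step reduces every monomial to monomials of degree at most $d-1$.
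\end{proof}

Lemma~\ref{lem:degree} already yields Wenger's bound. We next show that most regular monomials are redundant.

\section{The Number of Geometric Permutations in $\reals^d$}\label{sec:main}

A \emph{frame} is a set $B$ of $d-2$ disjoint pairs of indices. We write $I(B)$ for the set of its $2d-4$ indices, $s_B$ for its monomial, and $H_B$ for the common zero set of the functions $f_{pq}$, $\{p,q\}\in B$. By our assumption on the gradients, $H_B$ is a two-dimensional plane, and $f_{ij}$ is nonconstant on $H_B$ whenever $\{i,j\}\notin B$.

\subsection{The exchange identity}

If a regular monomial $m$ involves the index $x$ but not the index $a$, we denote by $m[x\to a]$ the regular monomial obtained from $m$ by writing $a$ in place of $x$.

\begin{lemma}\label{lem:exchange}
Let $B$ be a frame, let $i,j,a$ be distinct indices outside $I(B)$, and suppose that $f_{ij}$ is negative on the (possibly empty) set $K_a\cap H_B$. Then $m=s_{ij}s_B$ is a linear combination of degenerate monomials and of the monomials $m[x\to a]$ with $x\in I(B)\cup\{i\}$.
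\end{lemma}
\begin{proof}
Let $\{p_t,q_t\}$, $1\le t\le d-2$, be the pairs of $B$. The convex set $K_a\cap\{f_{ij}>0\}$ misses $H_B$, so its image under the affine map $(f_{p_tq_t})_{t=1}^{d-2}$ misses the origin. By Lemma~\ref{lem:orthant}, the image misses an open orthant. Interchanging $p_t$ and $q_t$ where necessary, we may assume that this is the positive orthant. Thus there is no point of $K_a$ at which $f_{ij}$ and all the $f_{p_tq_t}$ are positive. We claim that
\begin{equation}\label{eq:exchange}
(s_{ij}-s_{aj})\prod_{t=1}^{d-2}(s_{p_tq_t}-s_{aq_t})=0 .
\end{equation}
Indeed, if $s_{pq}(\ell)\ne s_{aq}(\ell)$, then $\ell$ visits $K_q$ between $K_p$ and $K_a$. The affine function $f_{pq}$ is negative on $K_p$ and positive on $K_q$, so it is then also positive on $\ell\cap K_a$. Hence, if all the factors in~(\ref{eq:exchange}) were nonzero at some $\ell\in L$, then $f_{ij}$ and all the $f_{p_tq_t}$ would be positive on the nonempty set $\ell\cap K_a$, which is impossible.

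Now expand~(\ref{eq:exchange}). Up to signs, the term without $a$ is $m$, and the terms in which $a$ occurs once are $m[i\to a]$ and the $m[p_t\to a]$. In every other term $a$ occurs at least twice, so that term is degenerate.
\end{proof}

\subsection{The number of extremal pairs}

The next lemma supplies the indices to be traded in. Informally, among disjoint convex sets in the plane there are linearly many pairs such that a line separating any two of the sets separates one of these pairs.

\begin{lemma}\label{lem:planar}
Let $T$ be a finite nonempty set, and let $D_c$, $c\in T$, be pairwise disjoint, possibly empty, compact convex sets in the plane. There is a set $E\subseteq T\times T$ of at most $4|T|$ \emph{extremal pairs} with the following property. Let $i,j\in T$ be distinct, and let $f$ be a nonconstant affine function that is negative on $D_i$ and positive on $D_j$. Then $f$ is negative on $D_a$ and positive on $D_b$ for some $(a,b)\in E$ with $a\ne j$ and $b\ne i$.
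\end{lemma}
\begin{proof}
If some $D_c$ is empty, let $E$ consist of all pairs containing $c$; we can take $(a,b)=(i,j)$ if $c=j$, and $(a,b)=(c,j)$ otherwise. So assume that all the sets are nonempty, and consider their support functions $\sigma_c(u)=\max_{x\in D_c}\langle x,u\rangle$, which are continuous and positively homogeneous.

Two of these functions, $\sigma_c$ and $\sigma_{c'}$, agree on at most two unit vectors. To see this, note that their difference does not depend on the origin, and choose Cartesian coordinates with $D_c\subset\{x_1<0\}$ and $D_{c'}\subset\{x_1>0\}$. Along each of the two lines $u=(t,1)$ and $u=(t,-1)$, the function $\sigma_c$ strictly decreases with $t$ and $\sigma_{c'}$ strictly increases, so they agree at most once. At $u=(\pm1,0)$ they have opposite signs.

Put $u_\theta=(\cos\theta,\sin\theta)$. Divide $[0,2\pi]$ into finitely many closed intervals of positive length, each labeled by an index $c$ that minimizes $\sigma_c(u_\theta)$ throughout the interval, with adjacent labels distinct. The labels contain no subsequence $c,c',c,c'$, since that would force $\sigma_c$ and $\sigma_{c'}$ to agree three times. Such a sequence has length at most $2|T|-1$. (The label that is last to make its first appearance occurs only once. Delete it, merge its neighbors if they are equal, and use induction.) Do the same for the functions $\sigma_c(-u_\theta)$, and overlay the two subdivisions. We get fewer than $4|T|$ intervals, each with a label $a$ from the first subdivision and a label $b$ from the second. Let $E$ be the set of these pairs $(a,b)$.

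Given $f$, let $u_\theta$ be the direction of its gradient, and let $(a,b)$ be the pair of an interval containing $\theta$. Then
\[
\max_{D_a}f\le\max_{D_i}f<0<\min_{D_j}f\le\min_{D_b}f .
\]
As the sets are nonempty, this also shows that $a\ne j$ and $b\ne i$.
\end{proof}

For every frame $B$ and every nonempty set $T$ of indices outside $I(B)$, we fix once and for all a set $E(B,T)$ of extremal pairs for the cross-sections $K_c\cap H_B$, $c\in T$.

\subsection{The number of selected monomials}

A \emph{ranking} is a bijection $\rho$ of $\{1,\ldots,n\}$ onto itself; we call $\rho(c)$ the \emph{rank} of $c$. Given a ranking, a frame $B$, and an index $j\notin I(B)$, put
\[
T(B,j)=\{j\}\cup\bigl\{c \bigm| \rho(c)<\rho(x)\text{ for all }x\in I(B)\cup\{j\}\bigr\}.
\]
For each such $B$ and $j$, we \emph{select} all monomials $s_{aj}s_B$ with $a\ne j$ and $(a,j)\in E(B,T(B,j))$.

\begin{lemma}\label{lem:count}
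For some ranking, at most $4n\binom n2^{d-2}$ monomials are selected.
\end{lemma}
\begin{proof}
Choose the ranking uniformly at random, and fix a frame $B$. Let $T$ range over the nonempty sets of indices outside $I(B)$. By symmetry, the probability that $T(B,j)=T$ is the same for all $j\in T$; call it $P(T)$. The expected number of monomials selected with the frame $B$ is therefore at most
\[
\sum_T |E(B,T)|\,P(T)\ \le\ 4\sum_T|T|\,P(T)\ =\ 4\sum_{j\notin I(B)}\ \sum_{T\ni j}\Pr\left[T(B,j)=T\right]\ \le\ 4n ,
\]
because each inner sum equals $1$. There are at most $\binom n2^{d-2}$ frames, and the lemma follows.
\end{proof}

\subsection{The number of permutations}

\begin{lemma}\label{lem:span}
For every ranking, the selected and the degenerate monomials together span $\reals^L$.
\end{lemma}
\begin{proof}
Let $W$ be their span. By Lemma~\ref{lem:degree}, it is enough to show that every regular monomial $m$ lies in $W$. Define the \emph{weight} of $m$ to be the sum of the ranks of its indices, with the smallest rank left out. By induction, we may assume that all regular monomials of smaller weight lie in $W$.

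Write $m=s_{ij}s_B$, where $i$ is the index of $m$ of smallest rank, and put $T=T(B,j)$. Then $i,j\in T$. We first note that
\begin{equation}\label{eq:lighter}
m[x\to c]\in W\qquad\text{for all } x\in I(B)\cup\{j\}\text{ and } c\in T\setminus\{i,j\}.
\end{equation}
Indeed, $i$ and $c$ are the two indices of smallest rank in $m[x\to c]$. So the substitution replaces the summand $\rho(x)$ of the weight by the smaller number $\max\{\rho(i),\rho(c)\}$.

Apply Lemma~\ref{lem:planar} to the restriction of $f_{ij}$ to $H_B$. We obtain a pair $(a,b)\in E(B,T)$, with $a\ne j$ and $b\ne i$, such that $f_{ij}$ is negative on $K_a\cap H_B$ and positive on $K_b\cap H_B$. We distinguish two cases.

\smallskip
(i) $b\ne j$. Then $b\in T\setminus\{i,j\}$, and $f_{ji}$ is negative on $K_b\cap H_B$. By Lemma~\ref{lem:exchange}, with $j,i,b$ in the roles of $i,j,a$, the monomial $m$ is a combination of degenerate monomials and of the $m[x\to b]$ with $x\in I(B)\cup\{j\}$. Hence $m\in W$, by~(\ref{eq:lighter}).

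\smallskip
(ii) $b=j$. Then $s_{aj}s_B$ is selected. If $a=i$, this monomial is $m$ itself. Otherwise $a\in T\setminus\{i,j\}$. By Lemma~\ref{lem:exchange}, $m$ is then a combination of degenerate monomials, of the selected monomial $m[i\to a]=s_{aj}s_B$, and of the $m[x\to a]$ with $x\in I(B)$. Again $m\in W$, by~(\ref{eq:lighter}).
\end{proof}

For the ranking of Lemma~\ref{lem:count}, there are $O(n^{2d-3})$ selected monomials, in addition to the $O(n^{2d-3})$ degenerate ones. So Lemma~\ref{lem:span} gives $|L|=\dim\reals^L=O(n^{2d-3})$. Since the original family has at most $2|L|$ geometric permutations, we have proved our main result.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, a family of $n$ pairwise disjoint convex sets in $\reals^d$ has $O(n^{2d-3})$ geometric permutations.
\end{theorem}

\section{Discussion}

The constants in the proof are small. For $d=3$ and $n\ge2$ there are $1+\binom n2+3\binom n3\le n^3/2$ degenerate monomials and at most $2n^3$ selected ones. Thus $g_3(n)\le5n^3$, with an order and its reverse counted separately.

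The gap between $\Omega(n^{d-1})$ and $O(n^{2d-3})$ remains open. The exponent $2d-3$ enters our argument twice: we keep every degenerate monomial, and we allow $O(n)$ regular monomials for each of the $O(n^{2d-4})$ frames. A smaller exponent by this method would require savings in both places.

\end{document}
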